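\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Var}{\operatorname{Var}}

\title{Tropical Periodic Toda Lattice with Infinitely Many Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the commuting time evolutions of the tropical periodic Toda lattice from finite two-colored strips to all continuous paths of nonzero weight, and linearize them on infinite-dimensional tori. When the soliton lengths are distinct, an orbit is almost periodic in the uniform norm if and only if the path has bounded variation. For the Brownian bridge with positive drift we determine the ergodic decomposition of the Toda evolution.
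\end{abstract}

\noindent{\small Keywords: solitons, box-ball systems, action-angle variables, Pitman's transformation, almost periodicity}

\section{Introduction}\label{sec:1}
Tropicalization turns the time-discrete periodic Toda lattice into the piecewise-linear system
\begin{align}\label{eq:toda}
\begin{split}
Q_j^{t+1}&=\min\Bigl(W_j^t,\ Q_j^t+\max_{0\le k<n}\sum_{i=1}^k(Q_{j-i}^t-W_{j-i}^t)\Bigr),\\
W_j^{t+1}&=Q_{j+1}^t+W_j^t-Q_j^{t+1}\qquad(j\in\Z/n\Z),
\end{split}
\end{align}
called trop p-Toda \cite{KT02}. Its weight $w=\sum_j(W_j-Q_j)$ is assumed positive. Takagi \cite{T12} pictured a state as a strip with $n$ black and $n$ white segments. He defined a time evolution $T_l$ for each carrier capacity $l>0$, with $T_\infty$ giving \eqref{eq:toda}, and proved that the $T_l$ commute.

Much is known for finite $n$. Generic level sets are tropical Jacobians \cite{IT09}, and the conserved quantities have a combinatorial description \cite{T14}. For integer lengths one obtains the periodic box-ball system (pBBS), where all the $T_l$ have been linearized \cite{KTT,T10}. On the line, Armend\'ariz, Blanc, Ferrari and Gabrielli \cite{ABFG} recently constructed soliton coordinates for real lengths, assuming finitely many segments in each bounded interval.

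The evolution $T_\infty$ makes sense without such an assumption, because it is Pitman's transformation of a continuous path \cite{CKST,CST}. Croydon and Sasada \cite{CS} showed that it preserves a periodic version of Brownian motion, and soliton lengths of continuous functions appear in Ref.~\cite{LLP}. To our knowledge, however, neither angle variables nor the long-time behavior have been determined when a period contains infinitely many solitons. This is the tropical counterpart of the infinite-genus problem solved for the KdV equation by McKean and Trubowitz \cite{MT}. We obtain the following results.
\begin{enumerate}
\item The $T_l$ extend to commuting homeomorphisms of the space of all continuous paths of weight $w$. Up to reparametrization, paths are classified by lengths $\la_1\ge\la_2\ge\cdots\to0$ and angles $\theta_j\in\R/\Z$, and $T_l$ acts by
\[
\theta_j\mapsto\theta_j+p(l)\int_0^{\min(l,\la_j)}\frac{du}{p(u)^2},\qquad p(u)=w+2\sum_i(\la_i-u)_+ .
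\]
Hence every orbit is almost periodic up to reparametrization.
\item In the uniform norm there is a sharp threshold. If the positive $\la_j$ are distinct, the orbit under all the $T_l$ is almost periodic when $\sum\la_j<\infty$, and is not even precompact when $\sum\la_j=\infty$. For infinitely many distinct lengths we also find all invariant measures on the level set.
\item The angles of the Brownian bridge are independent and uniform. The ergodic components of $T_\infty$ are rotations of an infinite-dimensional torus, although almost no orbit is equicontinuous.
\end{enumerate}

Our method is to shorten all segments at unit speed, while rescaling the circle to length one and keeping the mean position of the end points fixed. The end points annihilate in pairs. The times of annihilation are the $\la_j$ and the places are the $\theta_j$. Shortening is the continuous form of the 10-elimination for pBBS \cite{YYT,MIT}. What is new is the normalization of the positions, which gives formulas that survive when the total length is infinite.

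We set up carriers for continuous paths in \S\ref{sec:2} and treat finite strips in \S\ref{sec:3}. The angles of a general path are constructed in \S\ref{sec:4}, and paths are recovered from them in \S\ref{sec:5}. Almost periodicity is the subject of \S\ref{sec:6}, and the Brownian bridge that of \S\ref{sec:7}. Theorems \ref{th:aa}, \ref{th:ap} and \ref{th:bb} are our main results. Remaining questions are collected in \S\ref{sec:8}.

\section{Carriers on Continuous Paths}\label{sec:2}
Fix $w>0$ and write $\T=\R/\Z$. A \emph{path} is a continuous function $S:\R\to\R$ with $S(x+1)=S(x)+w$, taken up to an additive constant. Paths form a complete metric space $\cC$ with distance $\|S-S'\|$, where $\|f\|=\max f-\min f$. We write $\Var S$ for the total variation over one period. A \emph{time change} is a continuous non-decreasing function $\phi$ with $\phi(x+1)=\phi(x)+1$.

A \emph{strip} is a path with finitely many linear pieces per period, all of slope $\pm L$ for a single $L$. It represents a two-colored strip of length $L$ and weight $w$, rising pieces being white and falling pieces black. The \emph{length} of a piece always means the variation over it. Time changes of strips are dense in $\cC$.

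A \emph{carrier} of capacity $l\ge0$ for $S$ is a continuous $1$-periodic function $X:\R\to[0,l]$ such that $S+X$ is non-decreasing on every interval where $X<l$, and non-increasing on every interval where $X>0$. We put
\begin{equation}\label{eq:def}
P_lS=S+X,\qquad T_lS=S+2X.
\end{equation}
The map $P_l$ is the periodic version of the play operator of hysteresis theory \cite{BS}. We include proofs of its standard properties.

\begin{Prop}\label{pr:car}
\begin{enumerate}
\item[(i)] The carrier exists and is unique, and $\|P_lS-P_{l'}S'\|\le\|S-S'\|+|l-l'|$.
\item[(ii)] $P_l$ and $T_l$ commute with time changes. The inverse of $T_l$ is $\iota T_l\iota$, where $\iota S(x)=-S(-x)$.
\item[(iii)] If $S$ is non-decreasing (non-increasing) on an interval, then so is $P_lS$. Also, $P_lS$ is monotone on any interval where $S$ oscillates by less than $l$.
\item[(iv)] $P_vP_u=P_{u+v}$.
\end{enumerate}
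\end{Prop}
\begin{proof}
(i) Let $X,X'$ be carriers for $(S,l),(S',l')$. Put $P=S+X$, $P'=S'+X'$ and $\delta=\max(S-S')+(l-l')_+$. Where $P-P'>\delta$ we have $X>0$ and $X'<l'$. So on each component of this periodic open set, $P$ is non-increasing and $P'$ is non-decreasing. A component therefore has no finite left end, and it is not $\R$ because $w>0$. Thus $P-P'\le\delta$. Exchanging the two paths gives uniqueness and the estimate.

On a segment of a strip, let $X$ move opposite to $S$ until it is stopped at $0$ or $l$. This is the rule of Ref.~\cite{T12}. The return map of $[0,l]$ over a period is continuous, and a fixed point gives a carrier. Carriers are preserved by time changes and by uniform limits, so the estimate gives existence in general.

(ii) The carrier of $S\circ\phi$ is $X\circ\phi$, and the carrier of $\iota T_lS$ is $X(-x)$.

(iii) Suppose that $S$ is non-decreasing on $[a,b]$ but $P(b)<P(a)$. After the last point where $P=P(a)$ we have $X<X(a)\le l$, so $P$ cannot decrease there, a contradiction. The other direction is symmetric. If $P$ is not monotone on an interval, then $X$ crosses between $0$ and $l$ inside it. During a crossing $P$ is constant, so $S$ changes by $l$.

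(iv) Let $X$ be the $u$-carrier of $S$ and $X'$ the $v$-carrier of $P_uS$. If $X+X'<u+v$ at a point, then $X<u$ or $X'<v$. In either case $P_vP_uS$ is non-decreasing nearby, by (iii) in the first case. The condition $X+X'>0$ is treated likewise. So $X+X'$ is the $(u+v)$-carrier of $S$.
\end{proof}

Let $M(x)=\sup_{y\le x}S(y)$. For $l\ge\max(M-S)$ the carrier is $M-S$, so $T_lS$ equals Pitman's transform $T_\infty S:=2M-S$.

For $u>0$ the path $P_uS$ is piecewise monotone by (iii). Let $E_u(S)$ be the set of left ends of the plateaux (possibly single points) at which it changes direction. The carrier equals $0$ at the maxima in $E_u(S)$ and $u$ at the minima. Hence these points are local extrema of $S$. They are essentially the $u$-extrema of Neveu and Pitman \cite{NP}.

We also use the Fr\'echet distance $d(S,S')=\inf_\phi\|S-S'\circ\phi\|$, where $\phi$ runs over bijective time changes. The class $[S]$ of paths at distance zero from $S$ is its \emph{shape}. Shapes form a metric space $\cS$, on which $P_l$ and $T_l$ act continuously.

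\begin{Prop}\label{pr:shape}
The space $\cS$ is complete. Every shape contains a path $Z$ with no interval of constancy, and for any such $Z$ it consists of the time changes $Z\circ\phi$.
\end{Prop}
\begin{proof}
A sequence with summable consecutive distances can be reparametrized, term by term, into a Cauchy sequence in $\cC$. This gives completeness. Collapsing the intervals of constancy of a path gives $Z$. Each time change is a uniform limit of bijective ones, so $[Z\circ\phi]=[Z]$. Conversely let $Z\circ\phi_k\to S$ with $\phi_k(0)\in[0,1)$. By Helly's theorem a subsequence of $\phi_k$ converges pointwise to a monotone $\phi$. Since $S$ is continuous, $Z$ is constant on any interval skipped by $\phi$. Thus $\phi$ is continuous and $S=Z\circ\phi$.
\end{proof}

\section{Erosion of Strips}\label{sec:3}
Let a strip $Z$ of length $L$ have turning points $\Theta_k<\Theta_{k+1}$, where $\Theta_{k+2n}=\Theta_k+1$. Its segments have lengths $a_k=L(\Theta_{k+1}-\Theta_k)$. Since $w>0$, the turning points determine the colors.

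For $0\le u\le\min a_k$ put $p(u)=L-2nu$. Define the \emph{eroded strip} $Z_u$, of length $p(u)$, by
\begin{equation}\label{eq:ero}
\Theta_{k+1}(u)-\Theta_k(u)=\frac{a_k-u}{p(u)},\qquad\sum_{k=1}^{2n}\Theta_k(u)=\sum_{k=1}^{2n}\Theta_k .
\end{equation}
At $u=\min a_k$ some points coincide. Remove coinciding points in pairs, and record the time and place of each pair. Then continue with the remaining points until none is left, after which $Z_u(x)=wx$. This produces a multiset of $n$ points $(\la_j,\theta_j)\in\R_{>0}\times\T$, numbered so that $\la_1\ge\la_2\ge\cdots$.

Let $\Lambda$ be the space of non-increasing sequences tending to $0$, with the supremum distance. Finite sequences are padded with zeros, and $\theta_j$ is ignored when $\la_j=0$. For $\la\in\Lambda$ set
\begin{equation}\label{eq:omega}
p(u)=w+2\sum_j(\la_j-u)_+,\qquad c(u)=\int_0^u\frac{dv}{p(v)^2},\qquad\omega^l_j=p(l)\,c(\min(l,\la_j)),
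\end{equation}
with $p(\infty)=w$. For a strip, $p(u)$ is the length of $Z_u$ for all $u$.

Let $\bar\Theta_k$ be the equally spaced sequence with step $1/2n$ and the same sum over $1\le k\le2n$ as $\Theta_k$. Between removals, \eqref{eq:ero} says that $\bar\Theta_k$ and
\begin{equation}\label{eq:Delta}
\Delta_k:=2n\,p(u)\bigl(\Theta_k(u)-\bar\Theta_k\bigr)=p(u)\sum_{i=1}^{2n-1}\Bigl(\frac12-\bigl(\Theta_{k+i}(u)-\Theta_k(u)\bigr)\Bigr)
\end{equation}
do not depend on $u$.

\begin{Prop}\label{pr:bij}
Erosion is a bijection from strips to finite multisets in $\R_{>0}\times\T$. For each $n$, its inverse $Z(\la,\theta)$ is continuous on $\{\la_1\ge\dots\ge\la_n\ge0\}\times\T^n$. Translating a strip by $\rho$ adds $\rho$ to all its angles. Moreover $P_uZ$ is a time change of $Z_u$.
\end{Prop}
\begin{proof}
For $0\le s\le1$, the rule $\Theta_k\mapsto s\Theta_k+(1-s)\bar\Theta_k$ defines a map $D_s$ on multisets of $\T$ of a given even size. It is jointly continuous, and for $s<1$ it produces distinct points. By \eqref{eq:Delta} erosion is undone by the recursion
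\begin{equation}\label{eq:inv}
\Gamma_0=\emptyset,\qquad\Gamma_j=D_{s_j}\bigl(\Gamma_{j-1}\sqcup\{\theta_j,\theta_j\}\bigr),\qquad s_j=\frac{p(\la_j)}{p(\la_{j+1})},
\end{equation}
where $\la_{n+1}=0$. Each step inserts a segment of length zero and then lengthens all segments equally, which preserves the weight. So any data give a strip, with turning points $\Gamma_n$, whose erosion returns these data. Continuity and the effect of translations follow from \eqref{eq:inv}.

For $u\le\min a_k$ the carrier is empty at every maximum and full at every minimum. Thus $P_uZ$ is constant on the initial part of length $u$ of each segment, and parallel to $Z$ on the rest. This means that
\begin{equation}\label{eq:track}
P_uZ=Z_u\circ\chi_u,\qquad\chi_u(\Theta_k)=\Theta_k(u),\qquad E_u(Z)\subset\{\Theta_k\},
\end{equation}
for a time change $\chi_u$ depending continuously on $u$. Larger $u$ are reached by Proposition \ref{pr:car}(iv).
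\end{proof}

Applying \eqref{eq:track} to $P_uS$ shows that $E_v(S)\subset E_u(S)$ for every path $S$ and $v>u>0$.

The next statement is the finite linearization, comparable with Refs.~\cite{IT09,KTT}, in the coordinates that we need.

\begin{Prop}\label{pr:lin}
For finite $\la$ and $0<l\le\infty$ we have $T_lZ(\la,\theta)=Z(\la,\theta+\omega^l)$.
\end{Prop}
\begin{proof}
It suffices to treat finite $l$. We use induction on $n$, the case $n=0$ being trivial. Let $r_k=X(\Theta_k)$ if the $k$-th segment is white, and $r_k=l-X(\Theta_k)$ if it is black. The carrier is characterized by $r_k\in[0,l]$, periodicity, and
\begin{equation}\label{eq:rec}
r_{k+1}=l-r_k+d_k,\qquad d_k=\min(r_k,a_k).
\end{equation}
Put $t=\min(l,\min a_k)$. Then $r_k\ge t$ and $d_k\ge t$ for all $k$. The map $T_l$ reverses the color on the initial part of length $d_k$ of the $k$-th segment. So $Z'=T_lZ$ is a strip with the same number of turning points, namely $\Theta'_k=\Theta_k+d_k/L$, and with lengths $a'_k=a_k-d_k+d_{k+1}\ge t$. Also $\sum_k(a_k-d_k)=\Var P_lZ=p(l)$.

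For $u<t$, subtracting $u$ from $l,a_k,r_k,d_k$ preserves \eqref{eq:rec} and replaces $a'_k$ by $a'_k-u$. Hence $Z'_u$ is the translate of $T_{l-u}Z_u$ by some $\rho(u)$:
\begin{equation}\label{eq:shift}
\Theta'_k(u)=\Theta_k(u)+\frac{d_k-u}{p(u)}+\rho(u).
\end{equation}
Sum over $k$, using \eqref{eq:ero} and $\sum_k(d_k-u)=p(u)-p(l)$. This gives
\[
\rho(u)=\frac{p(l)}{2n}\Bigl(\frac1{p(u)}-\frac1{p(0)}\Bigr)=p(l)c(u).
\]
By continuity these statements persist at $u=t$. Since $T_{l-t}$ preserves the number of turning points, $Z$ and $Z'$ lose equally many pairs at time $t$.

To locate the pairs, consider a maximal cluster $\Theta_k(t)=\dots=\Theta_{k+m-1}(t)=y$ with $m\ge2$. For $k\le i\le k+m-2$ we have $a_i=d_i=t$, so $\Theta'_i(t)=y+\rho(t)$. If $m$ is even, one more point arrives there. Indeed, if $d_{k-1}=a_{k-1}$, then $\Theta'_{k-1}(t)=y+\rho(t)$. Otherwise $r_k=l$, and $r_k,\dots,r_{k+m-1}$ alternate between $l$ and $t$. Then $d_{k+m-1}=t$ and $\Theta'_{k+m-1}(t)=y+\rho(t)$. Thus $Z'$ loses at least $\lfloor m/2\rfloor$ pairs at $y+\rho(t)$. As the totals agree, the angles recorded at time $t$ are exactly those of $Z$ shifted by $\rho(t)$.

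If $t=l$, all remaining angles are also shifted by $\rho(l)$. If $t<l$, the induction hypothesis for $T_{l-t}Z_t$ shifts them by $\rho(t)+p(l)\bigl(c(\min(l,\la_j))-c(t)\bigr)=\omega_j^l$.
\end{proof}

\begin{Example}\upshape
The pBBS state $222111211111$, with $2$ for black, has $w=4$ and turning points $(0,3,6,7)/12$. At $u=1$ they are at $(1,13,25,25)/48$. So $\la=(3,1)$ and $\theta=(7,25)/48$. Formula \eqref{eq:omega} gives $\omega^\infty=(14,2)/48$. Eroding the next state $111222121111$ indeed gives $\theta=(21,27)/48$.
\end{Example}

By density and continuity, Proposition \ref{pr:lin} implies that all the $T_l$ commute on $\cC$. They define an action of the free abelian group $G$ on the symbols $T_l$, $0<l\le\infty$. For each $\la$ we extend $T_l\mapsto\omega^l$ to a homomorphism $\omega:G\to\T^\infty$.

\section{Construction of the Angle Variables}\label{sec:4}
For any $\la\in\Lambda$ and $u>0$, the sequence $(\la-u)_+$ has finitely many positive terms. So we have a strip
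\[
Z_u(\la,\theta):=Z((\la-u)_+,\theta)\qquad(\theta\in\T^\infty).
\]

\begin{Theorem}\label{th:aa}
The limit $F(\la,\theta)=\lim_{u\to0}[Z_u(\la,\theta)]$ exists and defines a continuous proper surjection $F:\Lambda\times\T^\infty\to\cS$ with the following properties.
\begin{enumerate}
\item[(i)] $T_lF(\la,\theta)=F(\la,\theta+\omega^l)$ for $0<l\le\infty$, and $P_uF(\la,\theta)=[Z_u(\la,\theta)]$ for $u>0$.
\item[(ii)] Two data have the same image if and only if their multisets $\{(\la_j,\theta_j):\la_j>0\}$ differ by a common rotation of the angles.
\item[(iii)] A path of shape $F(\la,\theta)$ has variation $w+2\sum_j\la_j\le\infty$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Proposition \ref{pr:bij} and $\|P_tS-S\|\le t$ give $d(Z_u,Z_v)\le|u-v|$. So the limit exists, uniformly in $(\la,\theta)$. The number of terms exceeding $u$ is locally bounded on $\Lambda$. Hence each $Z_u$ is continuous in $(\la,\theta)$, and so is $F$. Statement (i) holds for finite $\la$, and these are dense. Since $p\ge w$, each $\omega^l_j$ is continuous on $\Lambda$ by dominated convergence. This proves (i).

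A common rotation does not change $F$. Conversely, if two data have the same image, their strips $Z_u$ have the same shape by (i). By Proposition \ref{pr:shape}, strips of the same shape are translates of each other. So the rotations matching the parts of the two multisets with $\la_j>u$ form a nonempty compact set. These sets shrink as $u\downarrow0$, and a common element proves (ii).

Let $S$ be any path. Each $P_uS$ has the shape of a strip. By Proposition \ref{pr:car}(iv), the soliton lengths of these strips are $(\la-u)_+$ for a single $\la\in\Lambda$. The sets $\{\theta:[Z_u(\la,\theta)]=[P_uS]\}$ are nonempty and compact, and they shrink as $u\downarrow0$. A common element satisfies $F(\la,\theta)=[S]$.

Suppose $F(\la^k,\theta^k)$ converges. Choose representatives that converge in $\cC$, and so are equicontinuous. By Proposition \ref{pr:car}(iii), $\#\{j:\la^k_j>u\}$ is bounded in $k$ for each $u>0$. Also $\la_1^k$ is bounded, since $P_uS$ is monotone for $u\ge\max(M-S)$. Thus $\{\la^k\}$ is precompact, and $F$ is proper. In particular $\la=\la(S)$ depends continuously on $S$.

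Finally, $\Var P_uS=p(u)$ and $P_uS\to S$ give $\Var S\le p(0)$. For polygonal interpolations $S_k\to S$, the corresponding functions satisfy $p_k(u)\le\Var S_k\le\Var S$. Let $k\to\infty$ and then $u\to0$ to obtain (iii).
\end{proof}

Call the orbit of a point $y$ \emph{almost periodic} if $g\mapsto gy$ is a homomorphism from $G$ to a compact group followed by a continuous map. Then $t\mapsto g^ty$ is almost periodic in Bohr's sense for every $g$. Theorem \ref{th:aa} shows that \emph{every orbit in $\cS$ is almost periodic}.

Call $\la$ \emph{strict} if $\la_1>\la_2>\cdots>0$. The shapes with a given strict $\la$ form the torus $\T^\infty/\T$, where $\T$ is embedded diagonally.

\begin{Prop}\label{pr:dense}
If $\la$ is strict, then $\omega(G)$ is dense in $\T^\infty$.
\end{Prop}
\begin{proof}
Suppose that $\sum_jk_j\omega_j^l\in\Z$ for all $l$, with finitely many nonzero integers $k_j$. The sum is continuous in $l$, and $\omega^l_j\le l/w$. So $\sum_jk_jc(\min(l,\la_j))=0$ for all $l$. Differentiating on $(\la_{i+1},\la_i)$ gives $k_1+\dots+k_i=0$ for every $i$. Hence no nontrivial character annihilates $\omega(G)$.
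\end{proof}

Strict sequences are dense in $\Lambda$. Therefore every continuous function on $\cS$ conserved by all the $T_l$ is a function of $\la$ alone.

\section{Reconstruction of Paths from Their Angles}\label{sec:5}
We now ask whether the strips converge without reparametrization. Put
\[
Z(\la,\theta)=\lim_{u\to0}Z_u(\la,\theta)
\]
whenever the limit exists in $\cC$. Its shape is then $F(\la,\theta)$, and a common rotation of the angles translates it. By Proposition \ref{pr:lin}, $Z_u(\la,\theta+\omega^l)$ is the translate of $T_{l-u}Z_u(\la,\theta)$ by $p(l)c(u)$, which tends to $0$. So the existence of the limit is invariant under $\omega(G)$, and
\begin{equation}\label{eq:equi}
g\bigl(Z(\la,\theta)\circ\phi\bigr)=Z(\la,\theta+\omega(g))\circ\phi
\end{equation}
for all $g\in G$ and all time changes $\phi$.

\begin{Prop}\label{pr:bv}
If $\sum\la_j<\infty$, then $Z(\la,\theta)$ exists for all $\theta$, depends continuously on $\theta$, and has no interval of constancy.
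\end{Prop}
\begin{proof}
Let $\la_{j+1}\le u<v\le\la_j$, and put $\kappa=\max_k|\Theta_k(v)-\bar\Theta_k|$, computed before any removal at $v$. By \eqref{eq:Delta} we have $\kappa\le1/2$ and $|\Theta_k(u)-\Theta_k(v)|\le\kappa(1-p(v)/p(u))$. The piecewise-linear time change $\chi$ sending $\Theta_k(u)$ to $\Theta_k(v)$ satisfies $\|Z_u-Z_v\circ\chi\|=v-u$. As $Z_v$ is $p(v)$-Lipschitz,
\begin{equation}\label{eq:est}
\|Z_u-Z_v\|\le v-u+2\kappa\,\bigl(p(u)-p(v)\bigr).
\end{equation}
Since $p(0)<\infty$, summing gives convergence uniformly in $\theta$. The limit is $p(0)$-Lipschitz and has variation $p(0)$, so it is constant on no interval.
\end{proof}

When $\sum\la_j=\infty$ this bound diverges, but cancellations give convergence for almost all angles. With uniform angles, \eqref{eq:inv} resembles the construction of random trees by aggregation \cite{CH}. Step 2 below is an urn argument in the spirit of Ref.~\cite{Pe}.

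\begin{Theorem}\label{th:ae}
Let $\la$ be strict. For Haar-almost every $\theta$, the path $Z=Z(\la,\theta)$ exists, has no interval of constancy, and satisfies
\begin{equation}\label{eq:clock}
\lim_{u\to0}\frac{\Var_{[x,y]}P_uZ}{p(u)}=y-x\qquad(x<y).
\end{equation}
\end{Theorem}
\begin{proof}
Let the $\theta_j$ be independent and uniform. As $u$ decreases, the turning points of $Z_u$ move continuously, and a pair is born at $\theta_j$ when $u=\la_j$. Almost surely no birth occurs at an existing point, so each point has a well-defined trajectory.

\emph{Step 1: Every trajectory converges as $u\to0$.}
Let $\Theta(u)$ be born at time $\la_i$. By \eqref{eq:Delta}, $d\Theta/du=\Delta/p^2$, where $\Delta$ is constant between births. As $u$ decreases through $\la_j$, $j>i$, the value of $\Delta$ jumps by $2p(\la_j)\xi_j$. Here $\xi_j=\frac12-\{\theta_j-\Theta(\la_j)\}$, and braces denote the fractional part. The $\xi_j$ are independent and uniform on $[-\frac12,\frac12]$. If $\Delta^0$ is the initial value of $\Delta$, integration gives
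\[
\Theta(u)=\theta_i-\Delta^0\bigl(c(\la_i)-c(u)\bigr)-\sum_{j>i}\beta_j\xi_j\Bigl(1-\frac{c(u)}{c(\la_j)}\Bigr)_+,\qquad\beta_j=2p(\la_j)c(\la_j).
\]
Since $-p'\ge2j$ on $(0,\la_j)$, we have $\beta_j\le1/j$. Hence $\sum\beta_j\xi_j$ converges almost surely. The last factors lie in $[0,1]$, are monotone in $j$, and tend to $1$ as $u\to0$. Abel's test gives the claim.

\emph{Step 2: Different trajectories have different limits.}
Take two trajectories born at times $\ge\la_i$, and one of the two arcs between them. For $j>i$, let $q_j$ be the measure of this arc at $u=\la_j$, and let $b_j$ be the indicator that $\theta_j$ falls in it. Let $\sigma_j$ be the fraction of the $2j$ segments lying in the arc when $u$ is just below $\la_j$. By \eqref{eq:inv},
\begin{equation}\label{eq:urn}
j\sigma_j=(j-1)\sigma_{j-1}+b_j,\qquad q_{j+1}=s_jq_j+(1-s_j)\sigma_j,
\end{equation}
and $b_j=1$ has conditional probability $q_j$ given $\theta_1,\dots,\theta_{j-1}$.

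Put $m_j=\min(q_{i+1},\sigma_{i+1},\dots,\sigma_j)$. Then $q_{j+1}\ge m_j\ge\min(q_{i+1},1/2j)$, so $\sum q_j=\infty$. The conditional Borel--Cantelli lemma gives $j\sigma_j\to\infty$, and hence $jm_j\to\infty$.

Condition on $\theta_1,\dots,\theta_J$, and suppose $A:=Jm_J\ge64$. Put $\ve=A^{-1/3}$ and $\gamma=(1-\ve)m_J$. For $J<j\le2J$, let $b'_j$ indicate that $\theta_j$ lies at most $\gamma$ to the right of the left end of the arc. The $b'_j$ are independent with mean $\gamma$, and $b_j\ge b'_j$ if $m_{j-1}\ge\gamma$. By Kolmogorov's inequality, with probability at least $1-A/(\ve A)^2=1-\ve$,
\[
\sum_{k=J+1}^j(b'_k-\gamma)\ge-\ve A\qquad(J<j\le2J).
\]
On this event, induction gives $j\sigma_j\ge A+(j-J)\gamma-\ve A=j\gamma$. So $m_{2J}\ge(1-\ve)m_J$, and $2Jm_{2J}\ge3A/2$. Repeat the argument at $2J,4J,\dots$. The successive values of $\ve$ have sum at most $8A^{-1/3}$, so $\inf m_j>0$ with conditional probability at least $1-8A^{-1/3}$. Letting $J\to\infty$ shows that $\lim q_j>0$ almost surely.

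\emph{Step 3: The length of the longest segment of $Z_u$ tends to $0$.}
Call $e=a+u$ the height of a segment of length $a$. Heights are constant between births. A birth at time $\la_j$ replaces a height $e$ by $e',\la_j,e''$, where $e',e''\le e$ and $e'+e''=e+\la_j$. Fix $\eta>0$ and consider only $\la_j\le\eta/2$. Then neither the largest height nor the sum $\sum(e-\eta)_+$ over all segments can increase. If some height is at least $3\eta$, the birth splits it with $e',e''\ge\eta$ with conditional probability at least
\[
\frac{\eta}{p(\la_j)}\ge\frac{\eta}{w+2j\la_1},
\]
and the sum then drops by at least $\eta/2$. This can happen only finitely often, while the displayed bounds are not summable. So all heights are eventually below $3\eta$.

\emph{Step 4: Convergence of the strips.}
Choose $S$ of shape $F(\la,\theta)$ with no interval of constancy. For $u<\la_1$ write $P_uS=Z_u\circ\phi_u$ with a time change $\phi_u$. Then
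\[
\phi_u(y)-\phi_u(x)=\Var_{[x,y]}P_uS/p(u).
\]
A non-integer translation changes $\theta_1$ and hence $Z_u$, so $\phi_u$ is unique up to an additive integer. By \eqref{eq:track} we can choose it continuous in $u$, and then $\phi_u(x)$, $u\le v$, is a trajectory for each $x\in E_v(S)$.

By Steps 1 and 2, $\phi_u$ converges on $E=\bigcup_vE_v(S)$ to a strictly increasing function. By Step 3, $S$ is constant on any interval missing $E$, so $E$ is dense. Comparing with fine finite subsets of $E$ modulo $1$, we see that $\psi_u(y)=\min\phi_u^{-1}(y)$ converges uniformly to a time change $\psi$. Therefore $Z_u=P_uS\circ\psi_u$ converges to $Z=S\circ\psi$.

Let $I$ be a rational interval. By \eqref{eq:equi} and Proposition \ref{pr:car}, the event that $Z$ is constant on $I$ is invariant under $\omega(G)$. Its probability is thus $0$ or $1$, by Proposition \ref{pr:dense}. If it were $1$, the same would hold for all translates of $I$, contradicting $w>0$. So almost surely $Z$ has no interval of constancy, and $\psi$ is bijective. Then $\phi_u\circ\psi$ tends uniformly to the identity, which gives \eqref{eq:clock}.
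\end{proof}

\section{Time Evolutions and Their Almost Periodicity}\label{sec:6}
Let $\cC_\la$ be the closed set of paths with soliton lengths $\la$. Call a subsemigroup $H\subset G$ \emph{nonresonant} for $\la$ if $\omega(H)$ is dense in $\T^\infty$. By Proposition \ref{pr:dense}, $G$ is nonresonant for every strict $\la$.

\begin{Theorem}\label{th:meas}
Let $\la$ be strict and $H$ nonresonant. The $H$-invariant probability measures on $\cC_\la$ are exactly the laws of $Z(\la,\theta)\circ\phi$, where $\theta$ is Haar distributed and $\phi$ is an independent random time change with $\phi(0)=0$.
\end{Theorem}
\begin{proof}
These laws are invariant by \eqref{eq:equi}. Conversely let $\nu$ be invariant. Its image on the torus of shapes $\T^\infty/\T$ is invariant under a dense set of translations, so it is Haar measure. The set $\Omega$ of angles satisfying the conclusions of Theorem \ref{th:ae} has full measure and is invariant under common rotations. By Proposition \ref{pr:shape}, $\nu$-almost every path is therefore
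\[
S=Z(\la,\theta)\circ\phi,\qquad\theta\in\Omega,\quad\phi(0)=0.
\]

This representation is unique. Indeed \eqref{eq:clock} gives
\begin{equation}\label{eq:phi}
\phi(x)=\lim_{u\to0}\Var_{[0,x]}P_uS/p(u)\qquad(0\le x\le1),
\end{equation}
so $S$ determines $\phi$ and $Z(\la,\theta)$. The latter determines $\theta$ up to a common rotation. No non-integer translation fixes it, because $E_u$ contains only one maximum per period for $\la_2<u<\la_1$. So $\theta$ is determined too.

By the Lusin--Souslin theorem, $(\theta,\phi)$ is a Borel function of $S$. By \eqref{eq:equi} its law is invariant under translations of $\theta$ by $\omega(H)$, hence under all translations of $\theta$. It is thus a product measure whose first factor is Haar measure.
\end{proof}

\begin{Theorem}\label{th:ap}
\begin{enumerate}
\item[(i)] Every path of bounded variation has an almost periodic orbit in $\cC$.
\item[(ii)] Let $\la$ be strict with $\sum\la_j=\infty$, and let $H$ be nonresonant. Then for every $S\in\cC_\la$ the orbit $HS$ is bounded but not equicontinuous.
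\end{enumerate}
In particular, for a path whose positive soliton lengths are distinct, the following are equivalent: it has bounded variation; its $G$-orbit is almost periodic in $\cC$; its $G$-orbit is precompact in $\cC$.
\end{Theorem}
\begin{proof}
(i) By Theorem \ref{th:aa}(iii), $\sum\la_j<\infty$. By Propositions \ref{pr:shape} and \ref{pr:bv}, the path is $Z(\la,\theta)\circ\phi$ with $Z(\la,\cdot)$ continuous. Now apply \eqref{eq:equi}.

(ii) A path in $\cC_\la$ oscillates by at most $w+\la_1$ over a period, since $P_{\la_1}$ makes it monotone. Suppose that $HS$ is equicontinuous. Its closure $K\subset\cC_\la$ is then compact, and it carries an $H$-invariant probability measure by the Markov--Kakutani theorem. By Theorem \ref{th:meas} there is a time change $\phi$ such that $Z(\la,\theta)\circ\phi\in K$ for almost every $\theta$. Composition with $\phi$ is an isometry. Hence, outside a null set of angles, the paths $Z(\la,\theta)$ form an equicontinuous family.

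We show that this is false. Apply the notation of \eqref{eq:urn} to the arc formed by the black segment born at time $\la_1$. It always contains one more black segment than white ones. So $Z_u$ falls by $\la_1-u$ across it, and $Z(\la,\theta)$ falls by $\la_1$ across an interval of size $\lim q_j$. For any $J$, the event $b_2=\dots=b_J=0$ has positive probability. On this event
\[
\sigma_J=\frac1{2J},\qquad q_{J+1}=\frac{\la_1-\la_{J+1}}{p(\la_{J+1})}.
\]
Let $\delta_J$ be the larger of these numbers. By \eqref{eq:urn}, the conditional expectations of all later $q_j$ and $\sigma_j$ are convex combinations of the two. So $\lim q_j\le\delta_J$ with positive probability. But $\delta_J\to0$ because $p(0)=\infty$. This contradicts equicontinuity.
\end{proof}

The equivalence fails without a condition on the multiplicities.

\begin{Example}\label{ex:mult}\upshape
For $k\ge1$ let the length $2^{-k^2}$ occur $2^{k^2}$ times, so that $\sum\la_j=\infty$. Consider the angles for which each of these blocks is equally spaced on $\T$. They form a compact set invariant under $\omega(G)$. When the $k$-th block is born, it contributes $O(1)$ to the sum in \eqref{eq:Delta}, and the older points contribute $O(2^{(k-1)^2})$. Thus $\kappa=O(4^{-k})$. Until the next birth $p$ grows by at most $4$. So \eqref{eq:est} gives uniform convergence of $Z_u$ on this set of angles. The limits have unbounded variation and almost periodic orbits.
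\end{Example}

\section{Brownian Bridge}\label{sec:7}
Let $B$ be the random path such that $B(x)-wx$ is a standard Brownian bridge on $[0,1]$. We use three known results.

(a) Choose integers $N_-$ with $N-2N_-\sim w\sqrt N$, and put $h=w/(N-2N_-)$. Let $B^N$ be uniform among the strips made of $N$ steps of width $1/N$ and height $\pm h$, of which $N_-$ go down. Then $B^N\to B$ in law \cite[Theorem 24.1]{Bi}.

(b) These strips are the states of pBBS, and erosion by $h$ is the 10-elimination. The number of states in which $m_k$ of the $\la_j$ equal $kh$, for each $k\ge1$, is \cite[Proposition 2.2]{YYT}
\begin{equation}\label{eq:count}
\frac{N}{N-2N_-}\prod_{k\ge1}\binom{p(kh)/h+m_k-1}{m_k}.
\end{equation}

(c) Let $V_u(x)=\sup\sum_i(|Y(x_{i+1})-Y(x_i)|-u)_+$, where the supremum is over partitions of $[0,x]$. If $Y$ is a continuous semimartingale, then almost surely $uV_u(x)$ tends, as $u\to0$, to the quadratic variation of $Y$ on $[0,x]$ \cite[Theorem 1]{LM}.

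\begin{Theorem}\label{th:bb}
The law of $B$ is invariant under every $T_l$. Almost surely $\la=\la(B)$ is strict, the numbers $1,\omega_1^\infty,\omega_2^\infty,\dots$ are rationally independent, and
\[
B=Z(\la,\theta),
\]
where $\theta$ is Haar distributed and independent of $\la$. Hence the ergodic components of $T_\infty$ are the conditional laws given $\la$, and each is isomorphic to the rotation of $\T^\infty$ by $\omega^\infty$. Almost surely the orbit $\{T_\infty^tB\}_{t\ge0}$ is bounded but not equicontinuous.
\end{Theorem}
\begin{proof}
\emph{Step 1: Invariance.}
We pass to the scaling limit, as is done for $T_\infty$ in Refs.~\cite{CKST,CS}. For $l\in h\Z_{>0}$, the map $T_l$ is a time evolution of pBBS and permutes the strips in (a). Since $T_lS$ is jointly continuous in $(l,S)$, the law of $B$ is invariant for all finite $l$, and hence for $l=\infty$.

\emph{Step 2: Strictness.}
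All $\la_j$ are positive because $\Var B=\infty$. Suppose two are equal. Then some $P_uB$ has two disjoint segments of equal length. So there are disjoint closed rational arcs $I_1,\dots,I_4$ and extreme values $e_i$ of $B$ on them with $e_1-e_2-e_3+e_4\in w\Z$. Take a smooth periodic $f$ equal to $1$ on $I_1$ and to $0$ on the other three arcs. The translates of this event by $tf$, $0\le t<w$, are disjoint. By the Cameron--Martin theorem it is therefore a null event. There are only countably many such events.

\emph{Step 3: Rational independence.}
Let $(k_j)$ be a nonzero integer sequence with finite support. Put $K_i=k_1+\dots+k_i$ and $y_i=w/p(\la_i)$. Integrating in \eqref{eq:omega} gives
\[
R(\la):=\sum_jk_j\omega_j^\infty=\sum_{i\ge1}\frac{K_i}{2i}(y_i-y_{i+1}).
\]
The sequence $K_i/i$ tends to $0$ and is not identically $0$. So the coefficient of some $y_i$ with $i\ge2$ is nonzero. Fix this $i$, and put $U=\{\la_{i-1}>\la_i>\la_{i+1}>\la_{i+2}\}$. Let $\tau_s$ replace $(\la_i,\la_{i+1})$ by $(\la_i+s,\la_{i+1}-s)$. Within $U$ it adds $-2(i-1)s$ to $p(\la_i)$ and $2(i+1)s$ to $p(\la_{i+1})$, and it fixes every other $p(\la_j)$. Thus $R(\tau_s\la)$ is a rational function of $s$. It is not constant, as the poles of $y_i$ and $y_{i+1}$ have opposite signs. Hence $A=\{\la\in U:R(\la)\in\Z\}$ meets each line $\{\tau_s\la\}$ in a countable set.

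Let $\mu$ be the law of $\la(B)$ weighted by the bounded continuous function $1/(p(\la_i)p(\la_{i+1}))$, and define $\mu_N$ likewise from $B^N$. By \eqref{eq:count}, $\mu_N$ gives equal mass to $\la$ and $\tau_s\la$ when both lie in $U$ and $s\in h\Z$. By (a) and the continuity of $\la(S)$, we have $\mu_N\to\mu$ weakly. Approximating any $s$ by multiples of $h$, we obtain $\mu(\tau_sA')=\mu(A')$ for Borel sets with $A',\tau_sA'\subset U$. Let $A_\ve$ be the part of $A$ where the three gaps defining $U$ exceed $2\ve$. By Fubini's theorem,
\[
2\ve\,\mu(A_\ve)=\int_{-\ve}^{\ve}\mu(\tau_sA_\ve)\,ds=0.
\]
So $R(\la(B))\notin\Z$ almost surely, for each of the countably many sequences $(k_j)$.

\emph{Step 4: The angles.}
By Kronecker's theorem, $H=\{T_\infty^t\}_{t\ge0}$ is almost surely nonresonant. The conditional laws of $B$ given $\la$ are $H$-invariant, so Theorem \ref{th:meas} applies to them. It remains to identify $\phi$. Take $Y=B$ in (c). Then
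\[
V_u(x)\le\Var_{[0,x]}P_uB\le V_u(x)+4u.
\]
The first inequality follows from $\|P_uB-B\|\le u$. For the second, partition $[0,x]$ at the points of $E_u(B)$. Between consecutive such points the absolute increment of $B$ exceeds that of $P_uB$ by exactly $u$, and each of the two end pieces costs at most $2u$. Now (c) and \eqref{eq:phi} give $\phi(x)=x$. The remaining assertions follow from \eqref{eq:equi} and Theorem \ref{th:ap}(ii).
\end{proof}

\section{Discussions}\label{sec:8}
Takagi's commuting family has been linearized with no restriction on the number or the total length of the solitons. The proof of Theorem \ref{th:ap} also explains the loss of equicontinuity. When the total length is infinite, the width of a large soliton is supplied by the small solitons lying on it. From time to time these move elsewhere, and the large soliton becomes arbitrarily steep.

Negative weights are covered by exchanging the colors, that is, by $S\mapsto-S$. For $w=0$ the proof of Proposition \ref{pr:car}(i) allows one further case, in which $P$ and $P'$ are both constant. The Lipschitz estimate therefore persists, and the commutativity theorem of Ref.~\cite{T12} extends to continuous paths by density. We have not constructed angles at this weight, where $p(u)$ vanishes for $u\ge\la_1$.

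We leave two questions open. For repeated soliton lengths, Example \ref{ex:mult} shows that bounded variation is not the right criterion for almost periodicity, and we do not know the exact one. Likewise, Theorem \ref{th:ap} does not decide whether a path of unbounded variation has a precompact orbit under a single $T_l$ with resonant frequencies.

\end{document}
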